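\documentclass[secthm,final,amsthm]{elsart}
\usepackage{amssymb,amsmath}

\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\End}{\operatorname{End}}
\newcommand{\free}[1]{\B\langle #1\rangle}
\newcommand{\val}{\operatorname{val}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\begin{frontmatter}

\title{Finitely presented congruence-simple semirings and the word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated additively idempotent semiring has
solvable word problem if and only if it embeds into a finitely
presented congruence-simple semiring. This settles the Boone--Higman
problem for idempotent semirings.

The construction also solves the problem for semigroups. On the other
hand, we show that the corresponding statement for torsion-free rings
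is false.
\end{abstract}

\end{frontmatter}

\section{Introduction and main result}

Kuznetsov~\cite{ku58} observed in 1958 that a finitely presented simple
algebraic structure has solvable word problem. Boone and
Higman~\cite{bh74} conjectured a converse for groups: every finitely
generated group with solvable word problem should embed into a finitely
presented simple group. They proved that it embeds into a simple
subgroup of a finitely presented group, and the full conjecture was
established in 2026~\cite{oa26}. The earlier history is told
in~\cite{bb25}.

The question can be asked in any variety, with simplicity defined by
congruences. Evans, Mandelberg and Neff~\cite{em75} carried the weaker
theorem over to rings of prime characteristic and some other
structures. Maltcev~\cite{ma13} took up the problem for semigroups and
solved it for the finite ones; see also~\cite[sec.~3]{bb25}. For
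semirings, much is known about the finite congruence-simple
ones~\cite{mo04,zu08,kz13}, but we know of no embedding theorem of this
kind. A congruence-simple semiring with zero is a ring or has
idempotent addition, by~\cite[Prop.~3.1]{zu08}, which goes back
to~\cite{mo04}. Outside ring theory the problem therefore concerns
idempotent semirings, and for these we give a complete answer.

\begin{defn}
By a \emph{semiring} we mean one with commutative addition, an
absorbing zero $0$ and a one $1$. It is \emph{idempotent} if $1+1=1$,
and \emph{congruence-simple} if its only congruences are the equality
and the total relation. Homomorphisms and embeddings preserve $+$,
$\cdot$ and $0$; they are \emph{unital} if they also preserve $1$.
\end{defn}

We write $\B=\{0,1\}$ for the Boolean semiring. The free idempotent
semiring $\free X$ consists of the finite subsets of the free monoid
$X^*$, which we write as sums and call \emph{polynomials}. A finitely
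generated semiring has \emph{solvable word problem} if one can decide
whether two expressions in its generators have the same value.

Our starting point is Zumbr\"agel's description of the finite
congruence-simple semirings with zero~\cite{zu08}.

\begin{exmp}\label{exdense}
Let $M$ be an idempotent commutative monoid, ordered by $u\leq v$ if
$u+v=v$. The additive maps
\[e_a:M\to\B,\qquad e_a(u)=\begin{cases}0&\text{if }u\leq a,\\
1&\text{otherwise}\end{cases}\qquad(a\in M)\]
separate the points of $M$. A subsemiring of $\End(M)$ is called
\emph{dense} in~\cite{zu08} if it contains all maps
$e_{a,b}:u\mapsto e_a(u)\,b$. If $M$ has a greatest element, such a
semiring is congruence-simple~\cite[Prop.~2.3]{zu08}. The reason is
that multiplication on both sides by suitable maps $e_{a,b}$ turns any
two distinct elements into the zero and the greatest element.
\end{exmp}

We ask for the same separation, with the one in place of the greatest
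element.

\begin{defn}
A semiring, or a monoid with zero, is \emph{strongly simple} if
$0\neq1$ and for all elements $u\neq v$ there are elements $p,q$ with
$\{puq,\,pvq\}=\{0,1\}$.
\end{defn}

Our main result is the following.

\begin{thm}\label{mr}
For a finitely generated idempotent semiring $A$ the following are
equivalent:
\begin{enumerate}
\item $A$ has solvable word problem.
\item $A$ embeds into a finitely presented congruence-simple semiring.
\item $A$ embeds into a finitely presented strongly simple idempotent
semiring.
\end{enumerate}
If $0\neq1$ in $A$, the embedding in (3) can be chosen unital.
\end{thm}

\begin{rem}
The theorem also covers idempotent semirings without zero or one. Given
such an $A$, adjoin a zero to get $A^0$, and give $\B\times A^0$ the
product $(i,a)(j,b)=(ij,\,ib+ja+ab)$. This preserves finite generation
and solvability of the word problem. Moreover, a finite presentation
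with the constants $0,1$ yields one without them.
\end{rem}

The proof also answers the question for semigroups, where
congruence-simple is usually called \emph{congruence-free}.

\begin{thm}\label{thmsg}
A finitely generated semigroup has solvable word problem if and only if
it embeds into a finitely presented congruence-free monoid.
\end{thm}

In Theorem~\ref{mr}, idempotency cannot be replaced by the obvious
necessary condition that $A$ embeds into some congruence-simple
semiring.

\begin{thm}\label{thmneg}
There is a finitely generated torsion-free ring with solvable word
problem which embeds into a simple ring, but into no finitely presented
congruence-simple semiring.
\end{thm}

The plan for Theorem~\ref{mr} is to obtain by self-reference a finitely
presented semiring with an endomorphism that factors through a
separating extension, and then to invert this endomorphism. To our
understanding a plan of this kind lies behind the algebraic envelopes
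of~\cite{oa26}, and we make no claim to it; no result of that paper is
used. Relations prescribing a value $0$ or $1$ for a two-sided product
occur in~\cite{ma13}. The difficulty particular to idempotent semirings
is that they have neither subtraction nor additive bases, and that
tensor products of their additive monoids do not preserve embeddings.
The maps $e_a$ overcome this. They provide the separation, and they
also define a substitute for the tensor product in which every
inequality can be decided from the elements occurring in it.

In Section~\ref{easy} we show $(3)\Rightarrow(2)\Rightarrow(1)$ and
give a criterion for the existence of a finitely presented strongly
simple extension. Section~\ref{hard} verifies this criterion and so
proves $(1)\Rightarrow(3)$. Section~\ref{further} contains the proofs
of Theorems~\ref{thmsg} and~\ref{thmneg}, and a version of Higman's
embedding theorem.


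\section{Strongly simple semirings}\label{easy}

Everything in this section applies both to semirings and to monoids
with zero. For monoids, a sum is understood to have at most one nonzero
term. The first lemma gives the directions
$(3)\Rightarrow(2)\Rightarrow(1)$ of Theorem~\ref{mr}.

\begin{lem}\label{lemeasy}
If $N$ is strongly simple, then it is congruence-simple. If $N$ is
finitely presented and congruence-simple, then its finitely generated
substructures have solvable word problem.
\end{lem}

\begin{proof}
In a strongly simple $N$, a congruence that identifies two distinct
elements identifies $0$ and $1$, and hence is total.

The second statement is Kuznetsov's argument. We may assume $0\neq1$.
The equalities $u=v$ valid in $N$ are recursively enumerable. So are
the invalid ones, since $u\neq v$ holds exactly if $0=1$ follows from
the presentation together with $u=v$. Thus $N$ has solvable word
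problem, and finitely generated substructures inherit this.
\end{proof}

\begin{defn}\label{defadm}
A pair of homomorphisms $\pi:B\to C$ and $\iota:C\to B$ is
\emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $B$ is finitely presented, $0\neq1$ in $C$, and $\pi\iota$
is injective.
\item[(A2)] If $\pi(b)\neq\pi(b')$, then
$\{p\,\pi(b)\,q,\ p\,\pi(b')\,q\}=\{0,1\}$ for some $p,q\in C$.
\item[(A3)] There are idempotents $f_0,f_1\in C$ with
$f_0f_1=f_1f_0=0$ which commute with $\pi(B)$, and such that for each
$i$ the equation $f_i\pi(b)=f_i\pi(b')$ implies $\pi(b)=\pi(b')$.
\end{enumerate}
\end{defn}

The extension used in the next proof is modelled on the corner skew
Laurent polynomial rings of~\cite{ag04}.

\begin{prop}\label{propcorner}
Let $\pi,\iota$ be admissible. Then there is a finitely presented
strongly simple $N$ such that every embedding $\alpha:A\to C$ with
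$\alpha(1)=\pi(1)$ yields a unital embedding $A\to N$. If $B$ is an
idempotent semiring, then so is $N$.
\end{prop}

\begin{proof}
Put $\phi:=\iota\pi:B\to B$. We obtain $N$ from a finite presentation
of $B$ by adding generators $s,t$ and the relations
\[st=1,\qquad ts=\phi(1),\qquad tb=\phi(b)\,t\quad
\text{for the generators $b$ of $B$}.\]
Since $t=tst=\phi(1)t$, the last relation holds for all $b\in B$. It
follows that in $N$ we have
\[tbs=\phi(b),\qquad b=s\,\phi(b)\,t,\qquad bs=s\,\phi(b),\qquad
t^js^j=\phi^j(1).\]

We first show that, for $b,b'\in B$,
\begin{equation}\label{eqker}
b=b'\text{ in }N\quad\text{if and only if}\quad\pi(b)=\pi(b').
\end{equation}
One direction follows from $b=s\phi(b)t$. For the other, let
$B_\infty$ be the direct limit of
$B\xrightarrow{\phi}B\xrightarrow{\phi}\cdots$, and let
$b\mapsto\bar b$ be the map from the first term into it. Then $\phi$
induces an automorphism of $B_\infty$. Form the structure $L$ of finite
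sums $\sum_{k\in\Z}x_k\tau^k$ with $x_k\in B_\infty$, multiplied by the
rule $\tau x=\phi(x)\tau$. The elements $\bar b$, $s:=\bar1\tau^{-1}$
and $t:=\tau\bar1$ of $\bar1L\bar1$ satisfy the relations of $N$. So
$b=b'$ in $N$ implies $\phi^n(b)=\phi^n(b')$ for some $n\geq1$. As
$\phi^n=\iota(\pi\iota)^{n-1}\pi$, and both $\pi\iota$ and $\iota$ are
injective, we get $\pi(b)=\pi(b')$. This proves~(\ref{eqker}). In
particular $0\neq1$ in $N$, because $\pi\iota\neq0$ forces
$\pi(1)\neq0$.

Now let $u\neq v$ in $N$. By the formulas above, every element of $N$
is a sum of terms $s^ibt^j$, and $s^ibt^j=s^{i+1}\phi(b)t^{j+1}$. Hence
we may use the same exponent $i$ in all terms of $u$ and $v$. Left
multiplication by $t^i$ is injective, since $s^it^i=1$. After applying
it we may assume
\[u=\sum_{k=0}^rb_kt^k,\qquad v=\sum_{k=0}^rb'_kt^k,\qquad
b_k=b_k\phi^k(1),\quad b'_k=b'_k\phi^k(1).\]
By~(\ref{eqker}) there is $j$ with $\pi(b_j)\neq\pi(b'_j)$.

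To isolate this coefficient, let $d_i:=\iota(f_i)$, $m:=r+1$ and
\[E:=d_1\,\phi(d_1)\cdots\phi^{r-1}(d_1)\,\phi^r(d_0).\]
Since $d_0,d_1$ commute with $\phi(B)$ and with each other, all
elements $\phi^k(d_i)$ commute. So $E$ is an idempotent commuting with
$\phi^m(B)$. For $1\leq l\leq r$ the product
$E\phi^l(E)=\phi^l(E)E$ contains the factors $\phi^r(d_0)$ and
$\phi^r(d_1)$, and hence is zero. Thus $Et^lE=Es^lE=0$. The element
$t^m(b_kt^k)s^{m+j}$ equals $\phi^m(b_k)t^{k-j}$ for $k\geq j$, and
$\phi^m(b_k)s^{j-k}$ for $k<j$. Therefore
\[Et^m\,u\,s^{m+j}E=E\phi^m(b_j)=:b,\qquad
Et^m\,v\,s^{m+j}E=E\phi^m(b'_j)=:b'.\]
The map $x\mapsto E\phi^m(x)$ on $B$ is $\psi_1^r\psi_0$, where
$\psi_i(x):=d_i\phi(x)=\iota(f_i\pi(x))$. By (A1) and (A3),
$\pi\psi_i(x)=\pi\psi_i(x')$ implies $\pi(x)=\pi(x')$. Hence
$\pi(b)\neq\pi(b')$. Choose $p,q$ as in (A2). Then
\[s\,\iota(p)\,t\cdot b\cdot s\,\iota(q)\,t=s\,\iota(p\,\pi(b)\,q)\,t,\]
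and likewise for $b'$. One of these two elements is $0$, and the other
is $s\,\iota(1)\,t=s\,\phi(1)\iota(1)\,t=s\,\phi(1)\,t=1$. So $N$ is
strongly simple.

Finally consider $\beta(a):=s\,\iota\alpha(a)\,t$. As
$ts=\iota\alpha(1)$, this is a unital homomorphism $A\to N$ with
$t\beta(a)s=\iota\alpha(a)$. It is injective by~(\ref{eqker}) and (A1).
\end{proof}


\section{Semirings with solvable word problem}\label{hard}

The direction $(1)\Rightarrow(3)$ of Theorem~\ref{mr} is trivial for
$A=\{0\}$. In all other cases it follows from
Proposition~\ref{propcorner} and the next result, whose proof occupies
this section.

\begin{prop}\label{propadm}
Let $A$ be a finitely generated idempotent semiring with $0\neq1$ and
solvable word problem. Then there are an admissible pair $\pi:B\to C$,
$\iota:C\to B$ of homomorphisms of idempotent semirings and an
embedding $\alpha:A\to C$ with $\alpha(1)=\pi(1)$.
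\end{prop}

\subsection{Entailments}

We shall define $C$ by an algorithm before we know that it is a
semiring. For this we need a notion that refers to addition only.

\begin{defn}
An \emph{entailment} on a set $S$ is a relation $u\leq P$ between
elements $u\in S$ and finite subsets $P\subseteq S$, such that
$u\leq P$ for all $u\in P$, and such that $u\leq P$ and $P\leq Q$ imply
$u\leq Q$. Here $P\leq Q$ means $v\leq Q$ for all $v\in P$. We write
$P\equiv Q$ if $P\leq Q$ and $Q\leq P$.

An entailment \emph{over} a finite alphabet $X$ is an entailment on
$X^*$ with $1\not\leq0$. Its \emph{$n$-truncation} is the finite set of
valid relations $u\leq P$ with $|u|,\deg P\leq n$, where $\deg P$ is
the greatest length of a word in $P$ and $\deg0:=0$. It is
\emph{$n$-stable} if
\[u\leq P\text{ and }|u|,\deg P<n\quad\text{imply}\quad
xu\leq xP,\ \ ux\leq Px\qquad(x\in X),\]
and \emph{stable} if it is $n$-stable for all $n$.
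\end{defn}

\begin{rem}\label{remstable}
Every entailment over $X$ is $0$-stable. If it is $n$-stable, then
$P\leq Q$ implies $RP\leq RQ$ and $PR\leq QR$, provided that
$\max(\deg P,\deg Q)+\deg R\leq n$. If it is stable, then
$\free X/{\equiv}$ is an idempotent semiring with $0\neq1$, which we
call \emph{its semiring}. Every idempotent semiring with $0\neq1$ that
is generated by $X$ arises in this way.
\end{rem}

As in Example~\ref{exdense}, for a finite set $a\subseteq S$ we put
$e_a(u):=0$ if $u\leq a$ and $e_a(u):=1$ otherwise. The following
product is a variant of the box product of Gr\"atzer and
Wehrung~\cite{gw99}.

\begin{defn}
Given entailments on $S_1,\dots,S_k$, where $k\geq0$, their \emph{box
product} is the entailment on $S_1\times\dots\times S_k$ in which
$u\leq\sum_{i\in I}v^i$ means
\[\prod_je_{a_j}(u_j)\leq\sum_{i\in I}\prod_je_{a_j}(v^i_j)
\quad\text{in $\B$, for all finite }a_j\subseteq S_j.\]
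\end{defn}

For $k=0$ the condition says that $I$ is nonempty, and for $k=1$ we
recover the given entailment.

\begin{lem}\label{lembox}
We have $u\leq\sum_{i\in I}v^i$ if and only if for every map
$\chi:I\to\{1,\dots,k\}$ there is $j$ with
$u_j\leq\sum_{\chi(i)=j}v^i_j$. Such an inequality stays valid under
each of the following operations, applied to all its tuples:
\begin{enumerate}
\item[(a)] inserting the same new entry at the same position;
\item[(b)] deleting the $j$-th entry and multiplying the tuple by the
value of a fixed $e_a$ at this entry;
\item[(c)] multiplying the $j$-th entry by a fixed letter on a fixed
side, if the $j$-th entailment is $n$-stable and all $j$-th entries
have length $<n$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\chi$ violates the criterion, then the sets
$a_j:=\sum_{\chi(i)=j}v^i_j$ violate the definition. Conversely, let
$a_1,\dots,a_k$ violate the definition. Then $u_j\not\leq a_j$ for all
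$j$, and for each $i$ we can choose $\chi(i)$ with
$v^i_{\chi(i)}\leq a_{\chi(i)}$. This $\chi$ violates the criterion.
Parts (a) and (b) are immediate from the definition, and (c) from the
criterion.
\end{proof}

\begin{lem}\label{lemprod}
Let $A'$ be an idempotent semiring with $0\neq1$ and solvable word
problem, generated by a finite set $\Delta$. To every entailment $\leq$
over an alphabet $\Gamma$ disjoint from $\Delta$ one can assign an
entailment $\leq'$ over $\Gamma\cup\Delta$ with these properties.
\begin{enumerate}
\item The $n$-truncation of $\leq'$ is computable from that of $\leq$.
\item If $\leq$ is $n$-stable, then so is $\leq'$.
\item If $\leq$ is stable with semiring $H$, then the semiring $H'$ of
$\leq'$ contains $H$ and $A'$ as commuting unital subsemirings. If
$f\in\Delta$ is nonzero in $A'$, then $h\mapsto fh$ is injective
on~$H$.
\end{enumerate}
\end{lem}

\begin{proof}
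Send a word to the pair of its projections to $\Gamma^*$ and
$\Delta^*$, and compare these pairs in the box product of $\leq$ and
the entailment of $A'$. Then (1) and (2) follow from
Lemma~\ref{lembox}. Let $f\in\Delta^*$ be nonzero in $A'$ and let
$P,Q\in\free\Gamma$. Then $fP\leq'fQ$ holds if and only if $P\leq Q$:
use the constant map $\chi=1$ for one direction and
Lemma~\ref{lembox}(a) for the other. The same is true with the two
alphabets exchanged, and (3) follows.
\end{proof}

\subsection{A finite presentation}\label{secmachine}

Let $X$ be a finite alphabet. Our aim is to derive a recursively
enumerable set of equations in $\free X$ from finitely many relations.

The \emph{code} of a polynomial $v_1+\dots+v_k$, with its words listed
in length-lexicographic order, is the string
${\oplus}v_1\cdots{\oplus}v_{k-1}{\odot}v_k$; the code of $0$ is empty.
Let $D$ be the union of two disjoint copies $D_0,D_1$ of
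$X\cup\{\oplus,\odot\}$. The code of a pair $(P_0,P_1)$ is the code of
$P_0$ over $D_0$ followed by the code of $P_1$ over $D_1$. The next
lemma rests on the known representation of recursively enumerable
languages by equality sets (see~\cite{er80}), whose short proof we
include.

\begin{lem}\label{lemcode}
From an index of a recursively enumerable language $L\subseteq D^*$ one
can compute
\begin{itemize}
\item finite alphabets $Y,Z$ and homomorphisms $g_0,g_1:Y^*\to Z^*$,
\item a finite set $J$, elements $j_0,j_1\in J$ and a subset
$J_f\subseteq J$,
\item $J\times J$-matrices $\mu(y)$, for $y\in Y$, with entries in
$X\cup\{0,1\}$,
\end{itemize}
with the following property. Extend $\mu$ multiplicatively to $Y^*$ and
put \[P_i(w):=\sum_{j\in J_f}\mu(w)_{j_i,j}\in\free X.\] If $L$ is the
set of codes of a set $\mc E$ of pairs, then
\[\mc E\subseteq\{(P_0(w),P_1(w))\mid g_0(w)=g_1(w)\}\subseteq
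\mc E\cup\{(0,0)\}.\]
A pair in $\mc E$ whose components are words or $0$ arises from a word
$w$ such that, for every letter $y$ of $w$, each row of $\mu(y)$ has at
most one nonzero entry.
\end{lem}

\begin{proof}
Compute a type-$0$ grammar for $L$, with start symbol $\sigma$, and let
$Z$ consist of its symbols and a separator $/$. We describe the letters
$y\in Y$ by the pairs $(g_0(y),g_1(y))$. There are three special letters
\[y_s=(1,\,\sigma/),\qquad y_m=(/,\,/),\qquad y_e=(/,\,1).\]
A set $Y_1$ contains a letter $(a,a)$ for each symbol $a$ of the
grammar and a letter $(l,r)$ for each rule $l\to r$. A set $Y_2$
contains a letter $(d,1)$ for each $d\in D$. Let $\delta:Y^*\to D^*$
send $(d,1)\in Y_2$ to $d$ and erase all other letters.

Let $R$ be the regular language $y_s(Y_1^*y_m)^*Y_2^*y_e$. For
$w=y_sw_1y_m\cdots w_ky_mw'y_e$ in $R$, the equation $g_0(w)=g_1(w)$
says
\[\sigma=g_0(w_1),\quad g_1(w_1)=g_0(w_2),\quad\dots,\quad
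g_1(w_k)=\delta(w).\]
Each $g_1(w_l)$ is derivable from $g_0(w_l)$, and every single
derivation step has this form. Hence
$L=\{\delta(w)\mid w\in R,\ g_0(w)=g_1(w)\}$.

Next consider the transducer with initial state $1$, final states $2,3$
and transition matrices
\[x\mapsto\begin{pmatrix}1&0&0\\0&x&0\\0&0&1\end{pmatrix},\qquad
\oplus\mapsto\begin{pmatrix}1&1&0\\0&0&1\\0&0&1\end{pmatrix},\qquad
\odot\mapsto\begin{pmatrix}0&1&0\\0&0&1\\0&0&1\end{pmatrix}.\]
On the code of a polynomial, its accepting runs output exactly the
words of this polynomial. For $i=0,1$ run a copy of it on the letters
of $\delta(w)$ that lie in $D_i$, in parallel with a deterministic
automaton for $R$ reading $w$. Let $J$ be the disjoint union of the two
product state sets, with initial states $j_0,j_1$, final states $J_f$
and transition matrices $\mu(y)$. For $w\notin R$ we get
$P_0(w)=P_1(w)=0$. If $w\in R$ and $\delta(w)$ is the code of a pair,
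then this pair is $(P_0(w),P_1(w))$. The last claim holds because only
$\oplus$ causes branching.
\end{proof}

Fix such data. With a new symbol $\#$ let
\[T:=(Y\cup\{\#\})^*\times(Z\cup\{\#\})^*\times(Y\cup\{\#\})^*.\]
The generators of this monoid will be called \emph{stack letters}. For
$w\in Y^*$ put $\gamma_i(w):=(\tilde w,\widetilde{g_i(w)},1)\in T$,
where the tilde denotes reversal. Then
$\gamma_i(ww')=\gamma_i(w')\gamma_i(w)$. Let $\mc S$ be the set of the
new symbols $V_0,V_1,V,F$ and $U_j$ for $j\in J$, called \emph{states}.
Let $\Gamma$ consist of $X$, the states, the stack letters and one
more letter $z$, and write $\eps:=Fz$.

\begin{defn}\label{defB}
Let $B$ be the idempotent semiring with generators $\Gamma$ and the
following relations, for $i\in\{0,1\}$, $y\in Y$, $j\in J$ and
$x\in X$:
\begin{enumerate}
\item[(R0)] stack letters from different factors of $T$ commute;
\item[(R1)] $V_i(1,1,\#)=V$;
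\item[(R2)] $V_i(1,1,y)=V_i\gamma_i(y)$;
\item[(R3)] $V_i(\#,\#,1)=U_{j_i}$;
\item[(R4)] $U_j(1,1,y)=\sum_k\mu(y)_{j,k}U_k$;
\item[(R5)] $U_j(1,1,\#)=F$ if $j\in J_f$, and $U_j(1,1,\#)=0$
otherwise;
\item[(R6)] $\eps\eps=\eps$ and $\eps x=x\eps$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lemderive}
The map $P\mapsto P\eps$ is a homomorphism $\free X\to B$. If
$g_0(w)=g_1(w)$, then $P_0(w)\eps=P_1(w)\eps$ in $B$.
\end{lem}

\begin{proof}
The first claim follows from (R6). From (R0) and (R2) we get
$V_i(1,1,w)=V_i\gamma_i(w)$ by induction on $|w|$. Hence
\[V\gamma_i(w)(\#,\#,1)=V_i\gamma_i(w)(\#,\#,\#)=V_i(\#,\#,w\#)
=U_{j_i}(1,1,w\#)=P_i(w)F.\]
If $g_0(w)=g_1(w)$, the left side does not depend on $i$. Now multiply
by $z$.
\end{proof}

We also need a model of $B$ whose short inequalities depend only on
short inequalities over $X$.

\begin{prop}\label{propmodel}
To every entailment $\leq$ over $X$ one can assign an entailment
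$\leq_H$ over $\Gamma$ with these properties.
\begin{enumerate}
\item The $n$-truncation of $\leq_H$ is computable from that of $\leq$
and the data of Lemma~\ref{lemcode}.
\item For $P,Q\in\free X$ we have $P\eps\leq_HQ\eps$ if and only if
$P\leq Q$.
\item Suppose that $P_0(w)\equiv P_1(w)$ whenever $g_0(w)=g_1(w)$. Then
the two sides of each relation (R0)--(R6) are equivalent under
$\leq_H$, and if $\leq$ is $n$-stable, so is $\leq_H$.
\end{enumerate}
\end{prop}

The proof needs some preparation. A \emph{configuration} is a formal
product $St$ of a state $S$ and an element $t=(t_1,t_2,t_3)\in T$. Its
\emph{weight} is $|t_1|+|t_3|$. We rewrite configurations into left
$\free X$-linear combinations of configurations by the following rules,
where $t\in T$, $y\in Y$ and $w\in Y^*$:
\begin{align*}
&\text{(r1)}&V_i(1,1,\#)t&\to Vt,\\
&\text{(r2)}&V_i(1,1,y)t&\to V_i\gamma_i(y)t,\\
&\text{(r3)}&V_i\gamma_i(w)(\#,\#,1)t&\to U_{j_i}(1,1,w)t,\\
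&\text{(r4)}&U_j(1,1,y)t&\to\textstyle\sum_k\mu(y)_{j,k}U_kt,\\
&\text{(r5)}&U_j(1,1,\#)t&\to Ft\ \text{ if $j\in J_f$,\quad
 $0$ otherwise},\\
&\text{(r6)}&V\gamma_i(w)(\#,\#,1)t&\to P_i(w)Ft.
\end{align*}
A configuration is \emph{reduced} if no rule applies to it. A
\emph{normal form} of a configuration is a combination of reduced ones
obtained from it by the rules. Let $W$ be the free left
$\free X$-semimodule whose basis consists of the reduced configurations
and a symbol $\star$ of weight $0$. The \emph{size} of an element of
$W$ is the greatest value of $|v|$ plus the weight of $\omega$, taken
over its terms $v\omega$, where $v\in X^*$ and $\omega$ is a basis
element.

\begin{lem}\label{lemnf}
Every configuration has a normal form, and the size of any normal form
is at most the weight of the configuration. If there are two different
normal forms, they are $P_0(w)Ft$ and $P_1(w)Ft$ for some $t$ and some
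$w$ with $g_0(w)=g_1(w)$.
\end{lem}

\begin{proof}
Each rule moves the state forward in the list $V_i,V,U_j,F$, or keeps
its place in the list and shortens $t_3$. So rewriting terminates. The
bound on the size is checked rule by rule, using $\deg P_i(w)\leq|w|$.

A configuration with state $U_j$ or $F$ admits at most one rule, and so
has a unique normal form. For $U_{j_i}(1,1,w\#)t$ this is $P_i(w)Ft$.

In (r3) and (r6) the word $w$ is determined by the part of the first
component preceding the first $\#$. Similarly $g_i(w)$ is determined by
the second component, and then so is $t$. Thus (r6) applies for both
values of $i$ only if $g_0(w)=g_1(w)$. This proves the claim for the
state $V$.

For the state $V_i$ it suffices to show that (r3) gives no additional
normal forms when (r1) or (r2) is applicable as well. Applying (r3) to
$V_i\gamma_i(w)(\#,\#,y)t$ gives $U_{j_i}(1,1,wy)t$, and so does (r2)
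followed by (r3). Applying (r3) to $V_i\gamma_i(w)(\#,\#,\#)t$ leads to
the normal form $P_i(w)Ft$, and so does (r1) followed by (r6).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propmodel}]
We let each letter of $\Gamma$ act on $W$ from the right by a
$\free X$-linear map. Identify a state $S$ with the reduced
configuration $S(1,1,1)$, and put
\[\star\cdot x:=x\star,\qquad\star\cdot S:=S,\qquad F\cdot z:=\star
\qquad(x\in X,\ S\in\mc S).\]
For a reduced configuration $\omega$ and a stack letter $\tau$, let
$\omega\cdot\tau$ be the normal form of $\omega\tau$ found by some
fixed algorithm. All other products of a basis element and a letter are
$0$. Words act letter by letter. By Lemma~\ref{lemnf}, a letter
increases the size by at most $1$. The rules are closed under right
multiplication by $T$, so we have:
\begin{equation}\label{eqnf}
\text{if a word $u$ of stack letters represents $t$, then
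$\star\cdot Su$ is a normal form of $St$.}
\end{equation}

For $u\in\Gamma^*$ let $u_0$ be its longest prefix consisting of stack
letters, and let $t\in T$ be the element that $u_0$ represents. There
are four cases.
\begin{itemize}
\item If $u=u_0$, then $u$ is \emph{pure} of type $t$.
\item If $u=u_0zu'$, then $u$ has type $(t,z)$ and value
$\val(u):=\star\cdot u'$.
\item If $u$ begins with a letter of $X\cup\mc S$, then $u$ has type
$\star$ and value $\val(u):=\star\cdot u$.
\item Otherwise $u$ is \emph{null}.
\end{itemize}
Compare elements of $W$ coefficientwise by $\leq$. We define
$u\leq_HP$ to hold if $u$ is null, or if $u$ is pure and $P$ contains a
pure word of the same type, or if $u$ has a value and
$\val(u)\leq\sum_v\val(v)$, where $v$ runs over the words of $P$ having
the same type as $u$. This is an entailment over $\Gamma$. The value of
$u$ has size at most $|u|$, which gives (1). For $v\in X^*$ the word
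$v\eps$ has type $\star$ and value $v\star$, which gives (2).

Now assume the hypothesis of (3). By Lemma~\ref{lemnf}, any two normal
forms of a configuration are then equivalent. In each of (R1)--(R5) all
words have type $\star$, and by~(\ref{eqnf}) the values of the two
sides are normal forms of the configuration on the left. So the two
sides are equivalent. For (R0) and (R6) this is clear.

It remains to prove stability. Let $\leq$ be $n$-stable, let
$u\leq_HP$ with $|u|,\deg P<n$, and let $\ell\in\Gamma$.

If $u$ is null, then $u\ell$ is null, and $\ell u$ is null or has value
$0$, so there is nothing to show. If $u$ is pure, take $v\in P$ of the
same type. Then $u\ell$ and $v\ell$ are both null, or agree in type and
(if defined) in value. The same holds for $\ell u$ and $\ell v$, except
that for a state $\ell$ their values are merely equivalent,
by~(\ref{eqnf}).

So let $u$ have a value. We may assume that all words of $P$ have the
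type of $u$. Right multiplication by $\ell$ preserves this type and
replaces each value $m$ by $m\cdot\ell$. If a basis element $\omega$ of
weight $k$ occurs in $\val(u)$, then its coefficients on both sides
have degree $<n-k$, while the coefficients of $\omega\cdot\ell$ have
degree at most $k+1$. Hence $u\ell\leq_HP\ell$ by
Remark~\ref{remstable}.

Left multiplication by $\ell$ acts as follows on a word $v$ with value
$m$, where the entries give the new type and value.
\[\begin{array}{c|cccc}
\text{type of }v&\ \ell\text{ a stack letter}\ &\ell=z&\ \ell\in X\ &
\ell\in\mc S\\\hline
\star&\text{null}&\ (1,z),\ m\ &\star,\ \ell m&\star,\ 0\\
(t,z)&(\ell t,z),\ m&(1,z),\ 0&\star,\ 0&\ \star,\ \lambda_vm
\end{array}\]
Here $\lambda_v$ is the coefficient of $F$ in $\star\cdot\ell v_0$. In
all cases but the last, $\ell u\leq_H\ell P$ is clear. In the last case
all $\lambda_v$ are equivalent to $\lambda_u$ by~(\ref{eqnf}). They
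have degree at most $|u_0|=|v_0|$, and the coefficients of all values
involved have degree $<n-|u_0|$. So Remark~\ref{remstable} gives
\[\lambda_u\val(u)\leq\sum_{v\in P}\lambda_u\val(v)\equiv
\sum_{v\in P}\lambda_v\val(v).\]
This completes the proof.
\end{proof}

\subsection{A density result}

From now on let $X:=\{p,x,q\}$. We adjoin the maps $e_a$ to a given
semiring, in such a way that its generators become words of length at
least $3$.

\begin{prop}\label{propdense}
To every entailment $\leq$ over a finite alphabet $\Theta$ one can
assign an entailment $\leq_D$ over $X$ with these properties.
\begin{enumerate}
\item The $n$-truncation of $\leq_D$ is computable from $\Theta$ and
the $\lfloor n/3\rfloor$-truncation of $\leq$.
\item If $\leq$ is $\lfloor n/3\rfloor$-stable, then $\leq_D$ is
$n$-stable.
\item Let $\leq$ be stable with semiring $H'$, let some letter of
$\Theta$ represent $1\in H'$, and let $C$ be the semiring of $\leq_D$.
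Then there is an embedding $\eta:H'\to C$, taking words to words, such
that for every $a\in H'$ there is $k$ with
\[p\,x^k\,\eta(h)\,q=e_a(h)\qquad\text{for all }h\in H'.\]
\end{enumerate}
\end{prop}

In (3), left multiplication by $\eta(b)\,q\,p\,x^k$ sends $\eta(h)q$ to
$\eta(e_{a,b}(h))q$. So $C$ contains elements that act as the
elementary endomorphisms of Example~\ref{exdense}.

\begin{proof}
Rename the letters so that $\Theta=\{\theta_1,\dots,\theta_m\}$ is
disjoint from $X$. Fix a computable list $a_1,a_2,\dots$ of all
polynomials over $\Theta$, padded with zeros so that
$\deg a_k\leq k/3$. On words over $X\cup\Theta$ consider the rules
\[p\,x^kq\to\theta_k\quad(1\leq k\leq m),\qquad
p\,x^ku\,q\to e_{a_k}(u)\quad(k\geq1,\ u\in\Theta^+).\]
In the second rule the value $1$ deletes the factor, and the value $0$
annihilates the whole word. The rules shorten words. Every left side
begins with $p$, ends with $q$ and has neither letter in between, so
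different occurrences of left sides are disjoint. Hence each word $w$
reduces to a unique $\rho(w)$, which is an irreducible word or $0$.

The \emph{blocks} of an irreducible word are its maximal nonempty
factors over $\Theta$. Its \emph{shape} is obtained by replacing each
block by a symbol $\square$. Words of a given shape correspond to their
tuples of blocks, and we compare them in the box product of copies of
$\leq$. For $w\in X^*$ and $P\in\free X$ we define $w\leq_DP$ to hold
if $\rho(w)=0$ or $\rho(w)\leq\sum_v\rho(v)$, where $v$ runs over the
words of $P$ for which $\rho(v)$ has the same shape as $\rho(w)$. This
is an entailment over $X$.

In the reduction of a word of length at most $n$ over $X$, every word
contains at most $n/3$ letters of $\Theta$, and every exponent $k$ is
at most $n$. Together with the criterion of Lemma~\ref{lembox} this
gives (1).

For (2), let $w\leq_DP$ with $|w|,\deg P<n$, and let $\ell\in X$. We
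may assume that $\rho(w)\neq0$ and that all $\rho(v)$, $v\in P$, have
the shape of $\rho(w)$. We have $\rho(v\ell)=\rho(\rho(v)\ell)$, and
the effect of appending $\ell$ depends only on the shape. The tuples of
blocks are unchanged, except in two cases.
\begin{itemize}
\item $\ell=q$ and the shape ends with $p\,x^k$, where $1\leq k\leq m$.
Then $\theta_k$ becomes a new last block or is appended to the last
block. In the latter case the enlarged blocks have length at most
$\lfloor n/3\rfloor$.
\item $\ell=q$ and the shape ends with $p\,x^k\square$, where $k\geq1$.
Then the last block is deleted, and the word is multiplied by the value
of $e_{a_k}$ at this block.
\end{itemize}
In both cases the resulting nonzero words are irreducible and have a
common shape. So $w\ell\leq_DP\ell$ by Lemma~\ref{lembox}. Left
multiplication is treated in the same way; the two exceptional cases
are $\ell=p$ with a shape beginning with $x^kq$ or $x^k\square q$.

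For (3), let $\hat P$ arise from $P\in\free\Theta$ by substituting
$p\,x^kq$ for each $\theta_k$. For $u\in\Theta^+$ we have
$\rho(\hat u)=u$, a single block. So for polynomials without constant
term, $\hat P\leq_D\hat Q$ is equivalent to $P\leq Q$. If $\theta$ is a
letter representing $1$, then $P\mapsto\widehat{\theta P}$ therefore
induces an embedding $\eta$. Finally
$\rho(p\,x^k\hat u\,q)=e_{a_k}(u)$, so any $k$ such that $a_k$
represents $a$ will do.
\end{proof}

\subsection{Existence of a fixed point}

We combine the three constructions by means of the recursion
theorem~\cite[ch.~11]{ro67}. Let $L_\nu$ denote the recursively
enumerable subset of $D^*$ with index $\nu$. The theorem states that
for every total computable function $f$ there is $\nu$ with
$L_{f(\nu)}=L_\nu$.

\begin{proof}[Proof of Proposition~\ref{propadm}]
Let $A':=A\times A$, into which $A$ embeds diagonally. It has solvable
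word problem. As generating set $\Delta$ take the pairs $(g,g)$ for the
generators $g$ of $A$, together with $(1,1)$, $(1,0)$ and $(0,1)$.

For any index $\nu$, compute the data of Lemma~\ref{lemcode} and the
alphabet $\Gamma$. Given an entailment $\leq$ over $X$, apply to it
Proposition~\ref{propmodel}, then Lemma~\ref{lemprod}, and then
Proposition~\ref{propdense} with $\Theta=\Gamma\cup\Delta$. The result
is an entailment $\Phi_\nu(\leq)$ over $X$. Its $n$-truncation is
computable from $\nu$ and the $\lfloor n/3\rfloor$-truncation of
$\leq$.

Iterate $\Phi_\nu$, starting with the membership relation $u\in P$. All
entailments over $X$ have the same $0$-truncation. By induction on $r$,
the $r$-th iterate and all later ones have the same $n$-truncation for
$n<3^r$. The iterates thus converge to a relation $\leq_\nu$. It is an
entailment, since each instance of the axioms involves only finitely
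many words. It satisfies $\Phi_\nu(\leq_\nu)={\leq_\nu}$, and it is
decidable uniformly in $\nu$.

By the recursion theorem there is $\nu$ such that $L_\nu$ is the set of
codes of all pairs $(P,Q)$ with $P\equiv_\nu Q$. Fix this $\nu$. By
Lemma~\ref{lemcode}, the entailment $\leq_\nu$ satisfies the hypothesis
of Proposition~\ref{propmodel}(3). So if $\leq_\nu$ is $n$-stable, then
$\Phi_\nu(\leq_\nu)={\leq_\nu}$ is $(3n+2)$-stable. Since it is
$0$-stable, it is stable, and so are the two intermediate entailments.

Let $C$, $H$ and $H'$ be the semirings of $\leq_\nu$, $\leq_H$ and
$\leq'$, and let $B$ be as in Definition~\ref{defB}. Every pair
$P\equiv_\nu Q$ has the form $(P_0(w),P_1(w))$ with $g_0(w)=g_1(w)$.
Hence by Lemma~\ref{lemderive} the map $P\mapsto P\eps$ induces a
homomorphism $\iota:C\to B$. By Proposition~\ref{propmodel}(3) there is
a homomorphism $B\to H$ that fixes $\Gamma$. As $\leq_\nu$ is a fixed
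point, the semiring produced by Proposition~\ref{propdense} is $C$
itself. So we can define
\[\pi:\ B\to H\subseteq H'\xrightarrow{\ \eta\ }C,\qquad
\alpha:\ A\to A'\subseteq H'\xrightarrow{\ \eta\ }C.\]
Here $\alpha$ is an embedding with $\alpha(1)=\eta(1)=\pi(1)$.

The composite $C\to B\to H$ is injective by
Proposition~\ref{propmodel}(2), which gives (A1). If $h\not\leq h'$ in
$H'$, then Proposition~\ref{propdense}(3) with $a=h'$ gives
$p\,x^k\eta(h)\,q=1$ and $p\,x^k\eta(h')\,q=0$ for some $k$, whence
(A2). Finally, by Lemma~\ref{lemprod}(3) the images $f_0,f_1$ of
$(1,0),(0,1)\in A'$ satisfy (A3).
\end{proof}

With this the proof of Theorem~\ref{mr} is complete.


\section{Related embedding problems}\label{further}

We first draw two further consequences from the construction, and then
turn to semirings that are not idempotent.

\subsection{Semigroups}

\begin{proof}[Proof of Theorem~\ref{thmsg}]
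The `if' part is the argument of Lemma~\ref{lemeasy}, with $0=1$
replaced by the statement that all generators equal $1$.

Conversely, let $M$ be a finitely generated semigroup with solvable
word problem, and adjoin a one to get $M^1$. The finite subsets of
$M^1$ form an idempotent semiring $A$ with solvable word problem,
generated by the singletons of the generators of $M$. Carry out the
proof of Proposition~\ref{propadm} for $A$.

Let $C_0\subseteq C$ consist of $0$ and the elements represented by
words. Let $B_0$ be the monoid with zero that has generators $\Gamma$
and those relations among (R0)--(R6) whose two sides are words or $0$.
It is finitely presented. Since $\eta$ takes words to words, $\pi$
induces a homomorphism $\pi_0:B_0\to C_0$.

Suppose that $u\equiv_\nu v$, where $u,v$ are words or $0$. Choose $w$
for this pair as in the last sentence of Lemma~\ref{lemcode}. Then the
calculation in Lemma~\ref{lemderive} uses only relations of $B_0$, so
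that $u\eps=v\eps$ in $B_0$. We obtain a homomorphism
$\iota_0:C_0\to B_0$, and $\pi_0\iota_0$ is a restriction of
$\pi\iota$. The elements $p\,x^k$, $q$, $f_0$ and $f_1$ lie in $C_0$,
so the pair $\pi_0,\iota_0$ is admissible. Also $\alpha$ maps
$M^1\cup\{0\}$ into $C_0$. By Proposition~\ref{propcorner}, $M^1$
embeds into a finitely presented strongly simple monoid with zero. This
monoid is congruence-free by Lemma~\ref{lemeasy}, and it remains
finitely presented when the zero is treated as a generator.
\end{proof}

\subsection{Recursively presented semirings}

Call a finitely generated semiring \emph{recursively presented} if the
valid equations between expressions in its generators are recursively
enumerable. Section~\ref{secmachine} contains an analogue of the
embedding theorems of Higman~\cite{hi61} for groups and
Murskii~\cite{mu67} for semigroups.

\begin{cor}
A finitely generated idempotent semiring embeds into a finitely
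presented one if and only if it is recursively presented.
\end{cor}

\begin{proof}
The condition is clearly necessary. Let $C\neq\{0\}$ be recursively
presented on a finite set $X$, and apply Section~\ref{secmachine} to
the codes of its valid equations. Lemma~\ref{lemderive} gives a
homomorphism $C\to B$. By Proposition~\ref{propmodel}, applied to the
entailment of $C$, it is injective.
\end{proof}

\subsection{Torsion-free rings}

The obstruction in characteristic zero is that linear dependence over
the center is decidable in a simple ring with solvable word problem. We
use the following special case of a lemma of Martindale~\cite{mar69}.

\begin{lem}\label{lemmart}
Let $S$ be a simple ring with one, and let $u,v\in S$ with $u\neq0$.
Then $v=zu$ for some central $z\in S$ if and only if $urv=vru$ for all
$r\in S$.
\end{lem}

\begin{proof}
The condition is clearly necessary. If it holds, write
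$1=\sum_ip_iuq_i$ and put $z:=\sum_ip_ivq_i$. Then
$zru=\sum_ip_iuq_irv=rv$ for all $r$, and in particular $zu=v$. It
follows that $(zr-rz)r'u=0$ for all $r,r'\in S$. Since $u$ generates
the unit ideal, $z$ is central.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmneg}]
Let $K_0,K_1$ be disjoint recursively enumerable sets of natural
numbers that no decidable set separates (see~\cite{ro67}). For
$n\in K_0\cup K_1$ let $h(n)$ be the step at which $n$ is enumerated.
Then the statement `$n\in K_i$ and $h(n)=s$' is decidable. In the free
ring $\Z\langle a,b,c,d,x,y\rangle$ let $I$ be the additive subgroup
spanned by the following elements, where $s,n\geq0$:
\begin{itemize}
\item all words that are not a factor of some $dy^sax^nb$ or
$dy^sax^nc$;
\item the words $dy^sax^nb$;
\item the words $dy^sax^nc$, except when $n\in K_1$ and $h(n)=s$;
\item the elements $y^sax^nc-h(n)\,y^sax^nb$ with $n\in K_0$.
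\end{itemize}
Multiplying by single letters and using $K_0\cap K_1=\emptyset$, one
sees that $I$ is an ideal. Let $A$ be the quotient ring. Its additive
group is free, because the last family merely eliminates the words
$y^sax^nc$ with $n\in K_0$.

Membership in $I$ is decidable. For the first three families this is
clear. For the last one we have to decide whether a given element
$\lambda\,y^sax^nb+\kappa\,y^sax^nc$ lies in $I$. This is so exactly if
$\lambda=\kappa=0$, or if $\kappa\neq0$, $n\in K_0$ and
$h(n)=-\lambda/\kappa$. Thus $A$ has solvable word problem.

Let $V$ be the direct sum of countably infinitely many copies of
$A\otimes\Q$. Every nonzero element of $A$ acts on $V$ with infinite
rank. So $A$ embeds into the quotient of $\End_\Q(V)$ by the maps of
finite rank, which is a simple ring.

Now suppose that $A$ embeds into a finitely presented congruence-simple
semiring $S$. Then $S$ is not idempotent, so it is a simple ring
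by~\cite[Prop.~3.1]{zu08}. It has solvable word problem by
Lemma~\ref{lemeasy}. Put $u_n:=ax^nb\neq0$ and $v_n:=ax^nc$, and let
\[K:=\{n\mid v_n=zu_n\text{ for some central }z\in S\}.\]
This set is recursively enumerable, since centrality can be tested on
the generators of $S$. Its complement is recursively enumerable by
Lemma~\ref{lemmart}. Hence $K$ is decidable. For $n\in K_0$ we have
$v_n=h(n)u_n$, so $n\in K$. For $n\in K_1$ we have
$dy^{h(n)}u_n=0\neq dy^{h(n)}v_n$, so $n\notin K$. Therefore $K$
separates $K_0$ from $K_1$, a contradiction.
\end{proof}

\begin{rem}
The same proof shows that the finitely generated $\Q$-algebra
$A\otimes\Q$ has solvable word problem, but embeds into no finitely
presented simple $\Q$-algebra with one.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ag04}
P.~Ara, M.~A. Gonz\'alez-Barroso, K.~R. Goodearl, and E.~Pardo,
\emph{Fractional skew monoid rings}, J. Algebra \textbf{278} (2004),
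104--126.

\bibitem{bb25}
J.~Belk, C.~Bleak, F.~Matucci, and M.~C.~B. Zaremsky, \emph{Progress
around the Boone--Higman conjecture}, EMS Surv. Math. Sci. (2025),
arXiv:2306.16356.

\bibitem{bh74}
W.~W. Boone and G.~Higman, \emph{An algebraic characterization of
groups with soluble word problem}, J. Austral. Math. Soc. \textbf{18}
(1974), 41--53.

\bibitem{er80}
J.~Engelfriet and G.~Rozenberg, \emph{Fixed point languages, equality
languages, and representation of recursively enumerable languages}, J.
ACM \textbf{27} (1980), 499--518.

\bibitem{em75}
T.~Evans, K.~I. Mandelberg, and M.~F. Neff, \emph{Embedding algebras
with solvable word problems in simple algebras: some Boone--Higman type
theorems}, Logic Colloquium '73, North-Holland, 1975, 259--277.

\bibitem{gw99}
G.~Gr\"atzer and F.~Wehrung, \emph{A new lattice construction: the box
product}, J. Algebra \textbf{221} (1999), 315--344.

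\bibitem{hi61}
G.~Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy.
Soc. London Ser. A \textbf{262} (1961), 455--475.

\bibitem{kz13}
A.~Kendziorra and J.~Zumbr\"agel, \emph{Finite simple additively
idempotent semirings}, J. Algebra \textbf{388} (2013), 43--64.

\bibitem{ku58}
A.~V. Kuznetsov, \emph{Algorithms as operations in algebraic systems},
Uspekhi Mat. Nauk \textbf{13} (1958), 240--241.

\bibitem{ma13}
V.~Maltcev, \emph{Finite semigroups embed in finitely presented
congruence-free monoids}, arXiv:1301.5336, 2013.

\bibitem{mar69}
W.~S. Martindale III, \emph{Prime rings satisfying a generalized
polynomial identity}, J. Algebra \textbf{12} (1969), 576--584.

\bibitem{mo04}
C.~Monico, \emph{On finite congruence-simple semirings}, J. Algebra
\textbf{271} (2004), 846--854.

\bibitem{mu67}
V.~L. Murskii, \emph{Isomorphic imbeddability of semigroups with
countable sets of defining relations in finitely defined semigroups},
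Mat. Zametki \textbf{1} (1967), 217--224.

\bibitem{oa26}
OpenAI, \emph{Finite algebraic envelopes and the Boone--Higman
conjecture}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{ro67}
H.~Rogers, Jr., \emph{Theory of recursive functions and effective
computability}, McGraw-Hill, 1967.

\bibitem{zu08}
J.~Zumbr\"agel, \emph{Classification of finite congruence-simple
semirings with zero}, J. Algebra Appl. \textbf{7} (2008), 363--377,
arXiv:math/0702416.

\end{thebibliography}

\end{document}
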